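\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,mathrsfs}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{A short proof of recovery map stability\\ for the Data Processing Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By the Data Processing Inequality, the relative entropy of two states $\rho$ and $\sigma$ on a finite dimensional von Neumann algebra cannot increase when they are restricted to a subalgebra $\cN$. Carlen and Vershynina proved that the amount lost controls the fourth power of the error in Petz's condition for equality. We obtain their theorem by adding one application of the Cauchy-Schwarz inequality to Petz's proof of monotonicity. No remainder formula, cutoff, tail estimate or optimization is needed, and the constant improves:
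$$
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)\ \geq\ \frac{e\pi^2}{4}\,\|\Delta_{\sigma,\rho}\|^{-1}\,
\|\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}-\sigma^{1/2}\|_2^4\ .
$$
Here $\Delta_{\sigma,\rho}$ is the relative modular operator. The original constant is $(\pi/4)^4\|\Delta_{\sigma,\rho}\|^{-2}$.
\end{abstract}

\section{Introduction}

\subsection{The Data Processing Inequality}

Fix von Neumann algebras $\cN\subset\cM\subset M_n(\C)$, both containing the identity $\one$. They are Hilbert spaces under the inner product $\langle X,Y\rangle=\Tr[X^*Y]$. We write $\|\cdot\|_2$ for the corresponding norm, $\|\cdot\|_1$ for the trace norm and $\|\cdot\|$ for the operator norm. States on $\cM$ are identified with their density matrices in $\cM$, so that the faithful states are the invertible ones.

The orthogonal projection $\sE_\tau$ of $\cM$ onto $\cN$ is the {\em tracial conditional expectation}. If $\rho$ is a faithful state on $\cM$, then $\rho_\cN:=\sE_\tau\rho$ is the faithful state on $\cN$ determined by
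\begin{equation}\label{restrict}
\Tr[\rho_\cN Z]=\Tr[\rho Z]\qquad\text{for all } Z\in\cN\ .
\end{equation}
For faithful states $\rho$ and $\sigma$, the {\em relative modular operator} is $\Delta_{\sigma,\rho}(X)=\sigma X\rho^{-1}$. Since left and right multiplications commute, it is a positive definite operator on $\cM$, with $\Delta_{\sigma,\rho}^{1/2}(X)=\sigma^{1/2}X\rho^{-1/2}$ and $(\log\Delta_{\sigma,\rho})(X)=(\log\sigma)X-X\log\rho$. The {\em Umegaki relative entropy} can therefore be written as
\begin{equation}\label{entropy}
S(\rho||\sigma):=\Tr[\rho(\log\rho-\log\sigma)]=-\langle\rho^{1/2},(\log\Delta_{\sigma,\rho})\rho^{1/2}\rangle\ .
\end{equation}

In this setting the Data Processing Inequality (DPI) is Lindblad's inequality $S(\rho||\sigma)\geq S(\rho_\cN||\sigma_\cN)$ \cite{L74}. Petz \cite{P86b} showed that equality is equivalent to $\sR_\rho(\sigma_\cN)=\sigma$, where
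$$
\sR_\rho(\gamma):=\rho^{1/2}\rho_\cN^{-1/2}\gamma\rho_\cN^{-1/2}\rho^{1/2}
$$
is the {\em Petz recovery map}. The main theorem of Carlen and Vershynina \cite[Theorem 1.5]{CV20} makes this quantitative:
\begin{equation}\label{CV}
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)\geq\left(\frac{\pi}{4}\right)^4\|\Delta_{\sigma,\rho}\|^{-2}\,
\|\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}-\sigma^{1/2}\|_2^4\ .
\end{equation}

\subsection{Main results}

The purpose of this note is to give a simpler proof of \eqref{CV}. The proof, which is in Section~\ref{Sec:Stab}, yields the following stronger form.

\begin{theorem}\label{main}
For all faithful states $\rho$ and $\sigma$ on $\cM$,
\begin{equation}\label{new}
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)\geq\frac{e\pi^2}{4}\,\|\Delta_{\sigma,\rho}\|^{-1}\,
\|\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}-\sigma^{1/2}\|_2^4\ .
\end{equation}
\end{theorem}

This implies \eqref{CV}, because $e\pi^2/4>1>(\pi/4)^4$ and
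$$
\|\Delta_{\sigma,\rho}\|\geq\langle\rho^{1/2},\Delta_{\sigma,\rho}\rho^{1/2}\rangle=\Tr[\sigma]=1\ .
$$

\begin{remark}
Assuming faithfulness loses nothing in \eqref{CV}. Its right side involves $\rho^{-1}$, which cannot be read as a generalized inverse: for $\cN=\cM$, $\rho$ singular and $\sigma$ faithful, the left side would be zero and the right side positive. If $\rho$ is faithful and $\sigma$ is not, then $S(\rho||\sigma)=+\infty$, and both \eqref{CV} and \eqref{new} hold trivially with $S(\rho_\cN||\sigma_\cN)$ moved to the right.
\end{remark}

Bounds for the two recovery maps follow from Theorem~\ref{main} in the same way as in \cite{CV20}.

\begin{corollary}\label{cor}
Let $\rho$ and $\sigma$ be faithful states on $\cM$, and put $c=\frac{e\pi^2}{64}\|\Delta_{\sigma,\rho}\|^{-1}$. Then
\begin{align}
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)&\geq c\,\|\sR_\rho(\sigma_\cN)-\sigma\|_1^4\ ,\label{rec1}\\
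S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)&\geq c\,\|\rho_\cN\|^{-2}\|\sigma_\cN^{-1}\|^{-2}\,\|\sR_\sigma(\rho_\cN)-\rho\|_1^4\ .\label{rec2}
\end{align}
\end{corollary}

\subsection{The classical case}

The commutative case is not used in the proof, but it suggests where to start. Suppose that $\cM$ consists of the functions on a finite set, and $\cN$ of those that are constant on the blocks of a partition. On the $j$th block write $\rho=p_j\rho_j$ and $\sigma=q_j\sigma_j$, where $\rho_j$ and $\sigma_j$ are probability densities on that block. Then
\begin{align*}
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)&=\sum_j p_j\,S(\rho_j||\sigma_j)\ ,\\
\|\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}-\sigma^{1/2}\|_2^2&=2\sum_j q_j\big(1-\langle\rho_j^{1/2},\sigma_j^{1/2}\rangle\big)\ .
\end{align*}
Both sums are averages of gaps in Jensen's inequality for the random variable $\sigma_j/\rho_j$ under $\rho_j$, the first for the logarithm and the second for the square root. So it is natural to work with the {\em square} of the error, and to compare two Jensen gaps. The two averages have different weights, and this forces the factor $\|\Delta_{\sigma,\rho}\|^{-1}$ in \eqref{new}.

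\begin{example}
Take the partition $\{1,2\},\{3\}$, with $\sigma=(\frac12,\frac14,\frac14)$ and $\rho=(\eta,\eta,1-2\eta)$, where $0<\eta\leq\frac13$. The left side of \eqref{new} is $\eta\log(9/8)$, and $\|\Delta_{\sigma,\rho}\|^{-1}=2\eta$. Since $\rho_\cN=\rho$, the error is $\|\sigma_\cN^{1/2}-\sigma^{1/2}\|_2$, which is positive and independent of $\eta$. Letting $\eta\to0$ shows that no bound of the form \eqref{new} holds with $\|\Delta_{\sigma,\rho}\|^{-\alpha}$, $\alpha<1$, and a positive universal constant.
\end{example}

\subsection{Earlier work and the method of proof}

Petz's proof of the DPI \cite{P86,P03} writes the loss of relative entropy as $\int_0^\infty\langle v,G_tv\rangle\dd t$, where $v=\rho_\cN^{1/2}$ and $G_t\geq0$ is a difference of two resolvents. Carlen and Vershynina find an exact formula for the integrand in terms of a remainder vector $w_t$, and they express the error in \eqref{CV} through $\int_0^\infty t^{1/2}w_t\dd t$. They cut this integral at a point $T$ and apply the Cauchy-Schwarz inequality on $[0,T]$. They then estimate the tail, compare the norms of the two relative modular operators, and optimize over $T$.

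The same scheme is followed in \cite{CV18,GW21,B23}. In particular, Gao and Wilde \cite{GW21} sharpen the tail estimate, which replaces $\|\Delta_{\sigma,\rho}\|^{2}$ in \eqref{CV} by $\Tr[\sigma^2\rho^{-1}]$. This trace is at most $\|\Delta_{\sigma,\rho}\|$, so \eqref{new} with the smaller numerical constant $(\pi/4)^4$ is already a consequence of their work. Their bound is better than \eqref{new} when the trace is much smaller than the norm.

Other methods give estimates of a different form, which we do not recover. Those of \cite{FR15,JRSWW18} concern rotated or averaged recovery maps. Recently Yang \cite{Y26} combined a Poisson formula on a strip with interpolation inequalities for exponential polynomials. This bounds $\|\sR_\sigma(\rho_\cN)-\rho\|_1$ by the square root of the loss, with constants depending on eigenvalue counts or on logarithms of spectral quantities.

Our proof rests on the observation that the squared error is a matrix element of $\int_0^\infty t^{1/2}G_t\dd t$, for the same operators $G_t$. The Cauchy-Schwarz inequality bounds this moment of order $1/2$ by the moments of order $0$ and $1$. The former gives the loss of relative entropy. The latter is the Jensen gap of $x\log x$, and is at most $\|\Delta_{\sigma,\rho}\|/e$. Thus the vectors $w_t$ are never introduced, and all of the steps involving $T$ disappear.

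The isometry and the operators $G_t$ used below come from Petz's proof. The positivity of $G_t$ is a case of the operator Jensen inequality of Davis and Choi \cite{D57,C74}, and we include its standard proof. The idea of pairing the integral formulas for the logarithm and the square root is taken from \cite{CV20}. Comparing Jensen gaps by the Cauchy-Schwarz inequality has a scalar precedent in Simi\'c's theorem \cite{S07} that the normalized Jensen gap of $x^s$ is log-convex in $s$.

\section{Stability from the Cauchy-Schwarz inequality}\label{Sec:Stab}

Let $\rho$ and $\sigma$ be faithful states on $\cM$. Following Petz, define $U:\cN\to\cM$ by $UX=X\rho_\cN^{-1/2}\rho^{1/2}$. For $X,Y\in\cN$, cyclicity of the trace and \eqref{restrict}, applied first to $\rho$ and then to $\sigma$, give
\begin{align*}
\langle UX,UY\rangle&=\Tr[\rho\,\rho_\cN^{-1/2}X^*Y\rho_\cN^{-1/2}]=\langle X,Y\rangle\ ,\\
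\langle UX,\Delta_{\sigma,\rho}UY\rangle&=\Tr[\sigma\,Y\rho_\cN^{-1}X^*]=\langle X,\Delta_{\sigma_\cN,\rho_\cN}Y\rangle\ .
\end{align*}
Hence $U$ is an isometry, and
\begin{equation}\label{compress}
U^*\Delta_{\sigma,\rho}U=\Delta_{\sigma_\cN,\rho_\cN}\ .
\end{equation}
The next lemma compares the Jensen gaps of the logarithm and the square root for any such compression.

\begin{lemma}\label{gaps}
Let $U:\cK\to\cH$ be an isometry between finite dimensional Hilbert spaces, let $A$ be a positive definite operator on $\cH$, and put $B=U^*AU$. Define
$$
L=\log B-U^*(\log A)U\qquad\text{and}\qquad D=B^{1/2}-U^*A^{1/2}U\ .
$$
Then for all unit vectors $u,v\in\cK$,
\begin{equation}\label{gapineq}
|\langle u,Dv\rangle|^2\leq\frac{\|A\|}{e\pi^2}\,\langle v,Lv\rangle\ .
\end{equation}
\end{lemma}

\begin{proof}
For a function $f$ on $(0,\infty)$, let $J(f)=U^*f(A)U-f(B)$. The map $J$ is linear and vanishes on affine functions. It involves only finitely many values of $f$, so it commutes with the integrals below. With $m=\|A\|$ and $t>0$, put
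$$
g_t(x)=\frac1{t+x}-\frac1{t+m}\ ,\qquad G_t=J(g_t)=U^*(t+A)^{-1}U-(t+B)^{-1}\ .
$$
The operator $W=(t+A)^{1/2}U(t+B)^{-1/2}$ satisfies $W^*W=\one$, and therefore
$$
G_t=U^*(t+A)^{-1/2}(\one-WW^*)(t+A)^{-1/2}U\geq0\ .
$$

The elementary integrals $\int_0^\infty g_t(x)\dd t=\log(m/x)$ and $\int_0^\infty t^{1/2}g_t(x)\dd t=\pi(m^{1/2}-x^{1/2})$ give
\begin{equation}\label{moments}
\int_0^\infty G_t\dd t=L\qquad\text{and}\qquad\int_0^\infty t^{1/2}G_t\dd t=\pi D\ .
\end{equation}
Since $(t+x)g_t(x)$ is affine in $x$, we have $tG_t=-J(xg_t)$. Hence, with $h(x)=x\log(m/x)$,
\begin{equation}\label{first}
\int_0^\infty tG_t\dd t=-J(h)=h(B)-U^*h(A)U\leq\frac me\,\one\ ,
\end{equation}
because $h\leq m/e$ everywhere and $h\geq0$ on the spectrum of $A$. As $G_t\geq0$, the Cauchy-Schwarz inequality gives
$$
\left|\int_0^\infty t^{1/2}\langle u,G_tv\rangle\dd t\right|^2\leq
\int_0^\infty t\,\langle u,G_tu\rangle\dd t\ \int_0^\infty\langle v,G_tv\rangle\dd t\ .
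$$
Inserting \eqref{moments} and \eqref{first} proves \eqref{gapineq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In Lemma~\ref{gaps}, take Petz's isometry $U$ and $A=\Delta_{\sigma,\rho}$, so that $B=\Delta_{\sigma_\cN,\rho_\cN}$ by \eqref{compress}. Take $u=\sigma_\cN^{1/2}$ and $v=\rho_\cN^{1/2}$. Since $Uv=\rho^{1/2}$, formula \eqref{entropy} gives
$$
S(\rho||\sigma)-S(\rho_\cN||\sigma_\cN)=\langle v,Lv\rangle\ .
$$
Moreover $B^{1/2}v=u$ and $A^{1/2}Uv=\sigma^{1/2}$. Expanding the squared distance between the unit vectors $Uu$ and $\sigma^{1/2}$, we find
$$
\|\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}-\sigma^{1/2}\|_2^2
=2-2\,{\rm Re}\,\langle Uu,\sigma^{1/2}\rangle=2\,{\rm Re}\,\langle u,Dv\rangle\ .
$$
Squaring this and applying \eqref{gapineq} yields \eqref{new}.
\end{proof}

It remains to pass to the trace norm, which we do as in \cite{CV20}.

\begin{proof}[Proof of Corollary~\ref{cor}]
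If $\|X\|_2=\|Y\|_2=1$, then by H\"older's inequality
\begin{equation}\label{holder}
\|X^*X-Y^*Y\|_1=\|X^*(X-Y)+(X-Y)^*Y\|_1\leq2\|X-Y\|_2\ .
\end{equation}
For $X=\sigma_\cN^{1/2}\rho_\cN^{-1/2}\rho^{1/2}$ and $Y=\sigma^{1/2}$ we have $X^*X=\sR_\rho(\sigma_\cN)$ and $Y^*Y=\sigma$, so \eqref{new} gives \eqref{rec1}.

Next let $K=\rho_\cN^{1/2}\sigma_\cN^{-1/2}$. Then $KX=\rho^{1/2}$, and $(KY)^*KY=\sR_\sigma(\rho_\cN)$, which has unit trace by \eqref{restrict}. Applying \eqref{holder} to $KX$ and $KY$ gives
$$
\|\sR_\sigma(\rho_\cN)-\rho\|_1\leq2\|\rho_\cN\|^{1/2}\|\sigma_\cN^{-1}\|^{1/2}\|X-Y\|_2\ ,
$$
and \eqref{rec2} follows from \eqref{new}.
\end{proof}

\end{document}
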